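\documentclass[12pt]{article}

\usepackage{fullpage,amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfm}{\boldsymbol{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\spn}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the threshold for minors\\ of sparse random matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Build a matrix with $n$ rows over a finite field by adding independent random columns, each with exactly $k\ge 3$ nonzero entries. Gao and Nelson found the sharp threshold at which the matroid of this matrix acquires a given minor. We give a short proof of their theorem. It comes from a stronger hitting time statement, which we prove from first principles: the delay between the first linear dependency and the appearance of a given minor is bounded in probability.
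\end{abstract}

\section{Introduction}

The random graph process of Erd\H{o}s and R\'enyi~\cite{ER} adds edges to a set of $n$ vertices one at a time, and a basic question is when a given structure first appears. In terms of the binary incidence matrix, the process adds random columns with two nonzero entries, and the cycles and minors of the graph give circuits and minors of the matroid of that matrix. The same question can be asked for columns with larger support, over any finite field.

Fix an integer $k\ge 3$, a finite field $\bF=\bF_q$, and a probability distribution $\cP$ on $(\bF\setminus\{0\})^k$ that is invariant under permutations of the coordinates. Let $e_1,\ldots,e_n$ be the standard basis of $\bF^n$, and put
\[
\bfv=\alpha_1e_{i_1}+\cdots+\alpha_ke_{i_k},
\]
where $(i_1,\ldots,i_k)$ is a uniformly random sequence of distinct elements of $[n]$ and, independently, $\alpha=(\alpha_1,\ldots,\alpha_k)$ has law $\cP$. Take independent copies $\bfv_1,\bfv_2,\ldots$ of $\bfv$. We write $A_m=[\bfv_1,\ldots,\bfv_m]$, and $M[A_m]$ for the matroid of the columns of $A_m$.

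Cooper, Frieze and Pegden~\cite{CFP} showed for $q=2$ that a fixed binary matroid is asymptotically almost surely (a.a.s.) a minor of $M[A_m]$ once $k$ and $m/n$ exceed large constants. Gao and Nelson~\cite{GN} found the sharp threshold for all $k\ge3$. It is expressed through
\begin{align*}
\rho_{k,d}&=\sup\{x\in[0,1]: x=1-\exp(-dx^{k-1})\},\\
d_k&=\inf\{d>0:\rho_{k,d}-d\rho_{k,d}^{k-1}+(1-1/k)d\rho_{k,d}^k<0\}.
\end{align*}
Say that $\cP$ \emph{generates} $\bF$ if no proper subfield of $\bF$ contains all the ratios $\alpha_1/\alpha_2$ with $\cP(\alpha)>0$. This holds for every $\cP$ when $q$ is prime, and for every $q$ when $\cP$ has full support. These two cases of the following statement are the main theorems of Gao and Nelson~\cite[Theorems 2 and 4]{GN}.

\begin{thm}\label{thm:main}
Let $k\ge3$ and suppose that $\cP$ generates $\bF$. Fix a simple $\bF$-representable matroid $N$ and a constant $\eps>0$.
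\begin{enumerate}[(a)]
\item If $m<(d_k/k-\eps)n$ and $N$ has a circuit, then a.a.s.\ $M[A_m]$ has no $N$-minor.
\item If $m>(d_k/k+\eps)n$, then a.a.s.\ $M[A_m]$ has an $N$-minor.
\end{enumerate}
\end{thm}

Our purpose is to give a short proof. Let $\tau$ be the least $m$ for which $\bfv_1,\ldots,\bfv_m$ are linearly dependent; note that $\tau\le n+1$. No minor with a circuit exists before time $\tau$. We show that every fixed minor exists just after it.

\begin{thm}\label{thm:hit}
Let $k$, $\cP$ and $N$ be as in Theorem~\ref{thm:main}. For every sequence of positive integers $\omega=\omega(n)\to\infty$, a.a.s.\ $M[A_{\tau+\omega}]$ has an $N$-minor.
\end{thm}

The proof of Theorem~\ref{thm:hit} quotes no earlier result and needs no information on the value of $\tau$. Theorem~\ref{thm:main} follows at once, because $\tau/n$ is known to converge to $d_k/k$~\cite{ACGM}. The same fact is the whole proof of part (a) in~\cite{GN}.

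\begin{remark}
If the ratios generate only a subfield $\bF_0$, divide each column by one of its nonzero entries, chosen uniformly. The matroid is unchanged, and the new distribution is permutation-invariant and generates $\bF_0$. So both theorems hold for simple $\bF_0$-representable $N$. This is the finite field case of~\cite[Conjecture 7]{GN}, which Gao and Nelson state, without proof, is within reach of their method.
\end{remark}

\subsection{Related work}

Our overall plan is that of~\cite{CFP,GN}: contract all but boundedly many columns of a basis, find linear-sized sets of coordinates whose images are linearly independent, and sprinkle further columns. To find those sets, Gao and Nelson extend the 2-core of a barely subcritical matrix to an invertible matrix, and bound the supports of combinations of rows of its inverse. This takes a long enumeration of subgraphs in the configuration model, complicated by the rows with only two nonzero entries. They then obtain $N$ from the growth rate theorem~\cite{GKW} over prime fields, and from a separate induction over other fields.

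We work with combinations of columns instead. Every column has $k\ge3$ nonzero entries, so one union bound shows that all circuits have linear size. Exchangeability of the columns then produces one large set of coordinates, and a random choice of contraction splits it into many. A single explicit contraction gives $N$ over every finite field. Cores, the configuration model and the growth rate theorem are not needed.

Several ingredients have precedents. Lemma~\ref{lem:sparse} is a form of the standard expansion estimate for sparse parity check matrices (see~\cite{SS}). The first inequality in the proof of Lemma~\ref{lem:key} is the usual leave-one-out argument. Separating distant vectors by a few random coordinates, as in Lemma~\ref{lem:split}, is the idea of Dudley's packing bound~\cite{Dudley}, and Lemma~\ref{lem:minor} rests on Pexider's functional equation. That long circuits force large minors is also a known theme. Nelson and van Zwam~\cite{NvZ} used matroid structure theory to find projective geometries as minors of asymptotically good codes. Closer to Lemma~\ref{lem:split}, Davies, Hatzel, Knauer, McCarty and Ueckerdt~\cite{DHKMU} used large girth to keep the columns of a standard representation far apart, and then applied a packing lemma and a growth rate theorem.

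When the columns are uniform in $\bF^n$, the analogue of Theorem~\ref{thm:hit} follows from work of Altschuler and Yang~\cite{AY}, which was sharpened to an exact hitting time by Gao, Mausberg and Nelson~\cite{GMN}. We know of no earlier result of this kind for sparse columns.

\section{Preliminaries}

Matroid terminology follows Oxley~\cite{Oxley}. We write $M[K]$ for the matroid of a finite family $K$ of vectors, and $\spn{K}$ for its span. For a subfamily $X$, the contraction $M[K]/X$ is the matroid of the images of the remaining vectors modulo $\spn{X}$. Asymptotics are as $n\to\infty$, and $n$ is assumed to be large.

Let $W_m=\spn{\bfv_1,\ldots,\bfv_m}$. A subspace $W$ of $\bF^n$ partitions $[n]$ into \emph{$W$-classes}, where $i$ and $j$ share a class if $e_i-e_j\in W$. The \emph{image} of a class is the common image in $\bF^n/W$ of the vectors $e_i$ with $i$ in the class. If $U\subseteq W$, then the $U$-classes refine the $W$-classes.

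The following theorem of Ayre, Coja-Oghlan, Gao and M\"uller is used only in Section~\ref{sec:main}.

\begin{thm}[{\cite[Theorem 1.1]{ACGM}}]\label{thm:rank}
Fix $d>0$. Let $\bfm$ be a Poisson variable with mean $dn/k$, independent of the columns, and given $\bfm$ let $y$ be an independent uniform vector in $\bF^{\bfm}$. If $d<d_k$, then a.a.s.\ $A_{\bfm}$ has rank $\bfm$. If $d>d_k$, then a.a.s.\ the system $A_{\bfm}^Tx=y$ has no solution.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $A_{\bfm}^Tx=y$ has no solution, then the columns of $A_{\bfm}$ are dependent. As $\bfm/n\to d/k$ in probability, Theorem~\ref{thm:rank} shows that $\tau/n\to d_k/k$ in probability. In case (a), therefore, a.a.s.\ $m<\tau$, so neither $M[A_m]$ nor any of its minors has a circuit. In case (b), a.a.s.\ $m\ge\tau+\lceil\log n\rceil$, and Theorem~\ref{thm:hit} applies. \qed

\section{Proof of Theorem~\ref{thm:hit}}\label{sec:hit}

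Having an $N$-minor is preserved when columns are added. So we may assume that $\omega<n$, which gives $\tau+\omega\le 2n$. Since $\omega\to\infty$ is arbitrary, it is enough to find the minor in $M[A_{\tau+2\omega}]$. Let $t$ be the rank of $N$, and put $V=\bF^t$ and $r=|V|=q^t$.

\medskip
\noindent{\bf Step 1} (\emph{Short combinations are rare}): Given $\delta>0$, call a sequence $(i_1,\ldots,i_r)\in[n]^r$ \emph{good} if there is no nonzero $\lambda\in\bF^r$ for which $\sum_j\lambda_je_{i_j}$ is a linear combination of at most $\delta n$ columns of $A_{2n}$.

\begin{lemma}\label{lem:sparse}
There is a constant $\delta\in(0,1)$ such that a.a.s.
\begin{enumerate}[(a)]
\item every circuit of $M[A_{2n}]$ has more than $\delta n$ elements, and
\item all but $o(n^r)$ sequences in $[n]^r$ are good.
\end{enumerate}
\end{lemma}

\noindent{\bf Step 2} (\emph{One large class}): Fix this $\delta$. The key point is that a long circuit is soon followed by a large class.

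\begin{lemma}\label{lem:key}
A.a.s.\ some $W_{\tau+\omega}$-class has at least $\delta n/8$ elements.
\end{lemma}

\noindent{\bf Step 3} (\emph{Many large classes}): Leaving a few random columns out of a basis splits this class into large pieces.

\begin{lemma}\label{lem:split}
There is a constant $\eta>0$ for which the following holds a.a.s. For some subspace $U$ spanned by columns of $A_{\tau+\omega}$, there are $r$ $U$-classes, each of size at least $\eta n$, whose images in $\bF^n/U$ are linearly independent.
\end{lemma}

\noindent{\bf Step 4} (\emph{Contraction}): Index these $r$ images by the elements of $V$, as $(u_x)_{x\in V}$. A new column whose support lies in the $r$ classes has its image in the set
\begin{equation}\label{eq:K}
K=\{\alpha_1u_{x_1}+\cdots+\alpha_ku_{x_k}:\ \cP(\alpha)>0,\ x_1,\ldots,x_k\in V\},
\end{equation}
where the $x_j$ need not be distinct. This set already contains the minor.

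\begin{lemma}\label{lem:minor}
If $(u_x)_{x\in V}$ are linearly independent vectors over $\bF$ and $K$ is given by~\eqref{eq:K}, then $M[K]$ has an $N$-minor.
\end{lemma}

\subsection{Completing the proof of Theorem~\ref{thm:hit}}

The conclusion of Lemma~\ref{lem:split} is a property of $A_{\tau+\omega}$ alone. Condition on a value of this matrix with that property, and fix $U$ and the classes. Since $\tau+\omega$ is a stopping time, the next $\omega$ columns are still independent copies of $\bfv$.

A given element $\sum_j\alpha_ju_{x_j}$ of $K$ is the image of $\bfv$ whenever $\bfv$ has coefficients $\alpha$ and each $i_j$ falls in the class with image $u_{x_j}$. This has probability at least $\cP(\alpha)(\eta-k/n)^k=\Omega(1)$. As $|K|\le q^r$ and $\omega\to\infty$, a.a.s.\ every element of $K$ is the image of one of the next $\omega$ columns. Contract the columns spanning $U$, keep one new column for each element of $K$, and delete the rest. The result is $M[K]$, which has an $N$-minor by Lemma~\ref{lem:minor}. \qed

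\subsection{Proofs of Lemmas~\ref{lem:sparse} and~\ref{lem:split}}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $C=2\mathrm{e}^{1+k/2}(r+k)^k$ and $\delta=1/(4C^2)$. Let $\cE$ be the event that $\supp(A_{2n}z)\subseteq[r]$ for some $z\in\bF^{2n}$ with $1\le|\supp z|\le\delta n$.

Suppose that $z$ is such a vector, and let $\ell=|\supp z|$. The $\ell$ corresponding columns have $k\ell$ nonzero entries, and no row outside $[r]$ contains exactly one of these entries. Hence these columns are supported in $[r]\cup R$ for some set $R$ of $h=\lfloor k\ell/2\rfloor$ rows. Since $\ell\le h\le k\ell/2$, there are at most $(\mathrm{e}n/h)^h\le(\mathrm{e}n/\ell)^{k\ell/2}$ choices for $R$, and $|[r]\cup R|\le(r+k)\ell$. The union bound and $k\ge3$ give
\[
\pr(\cE)\le\sum_{1\le\ell\le\delta n}\Big(\frac{2\mathrm{e}n}{\ell}\Big)^{\ell}\Big(\frac{\mathrm{e}n}{\ell}\Big)^{k\ell/2}\Big(\frac{(r+k)\ell}{n}\Big)^{k\ell}
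\le\sum_{1\le\ell\le\delta n}\big(C\sqrt{\ell/n}\big)^{\ell}.
\]
The $\ell$-th term of the last sum is at most $2^{1-\ell}C\sqrt{\ell/n}$, so $\pr(\cE)=O(n^{-1/2})$.

If $\cE$ does not occur, then (a) holds and the sequence $(1,\ldots,r)$ is good. The law of $A_{2n}$ is invariant under row permutations, so every sequence with distinct entries is good with probability at least $1-\pr(\cE)$. Only $O(n^{r-1})$ sequences have a repeated entry, and (b) follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Fix an outcome of the process for which the conclusions of Lemmas~\ref{lem:sparse} and~\ref{lem:key} hold. Write $W=W_{\tau+\omega}$, let $S$ be a $W$-class with $|S|\ge\delta n/8$, and let $B$ be a basis of $W$ made of columns of $A_{\tau+\omega}$. Choose a constant integer $s$ with $q^r(1-\delta)^s\le1/4$.

Pick $b_1,\ldots,b_s\in B$ and $i_1,\ldots,i_r\in S$ uniformly and independently, and put $U=\spn{B\setminus\{b_1,\ldots,b_s\}}$. We bound the probabilities of three events.

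\begin{enumerate}[(i)]
\item \emph{The sequence $(i_1,\ldots,i_r)$ is not good.} This has probability $o(n^r)/|S|^r=o(1)$.

\item \emph{The sequence is good, but $e_{i_1},\ldots,e_{i_r}$ are dependent modulo $U$.} Fix a good sequence and a nonzero $\lambda\in\bF^r$, and let $w=\sum_j\lambda_je_{i_j}$. If $w\notin W$, then $w\notin U$. Otherwise the expansion of $w$ in the basis $B$ uses more than $\delta n\ge\delta|B|$ columns, and $w\in U$ only if $b_1,\ldots,b_s$ all avoid them. Summing over $\lambda$, the event has probability at most $q^r(1-\delta)^s\le1/4$.

\item \emph{The $U$-class of some $i_j$ has fewer than $|S|/(4rq^s)$ elements.} Fix $U$. It has codimension at most $s$ in $W$, so $S$ is a union of at most $q^s$ $U$-classes. Those with fewer than $|S|/(4rq^s)$ elements cover at most $|S|/(4r)$ elements in total. Summing over $j$, the event has probability at most $1/4$.
\end{enumerate}

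Some choice avoids all three events. For that choice, the $U$-classes of $i_1,\ldots,i_r$ are as required, with $\eta=\delta/(32rq^s)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:minor}}

Let $L$ be the span of the vectors $u_x$. As they are independent, there is a linear map $\pi:L\to V$ with $\pi(u_x)=x$ for all $x\in V$. We contract $K_0=K\cap\ker\pi$. Let $Z=\spn{K_0}$ and define
\[
f:V\to L/Z,\qquad f(x)=u_x-u_0+Z.
\]
Then $f(0)=0$. Also $f$ is injective, because $\pi$ vanishes on $Z$ and sends $u_x-u_0$ to $x$. We claim that $f$ is linear.

Take any $\alpha$ with $\cP(\alpha)>0$. The vector $(\alpha_1+\cdots+\alpha_k)u_0$ belongs to $K_0$, so
\begin{equation}\label{eq:image}
\sum_{j=1}^k\alpha_ju_{x_j}+Z=\sum_{j=1}^k\alpha_jf(x_j)\qquad\text{for all }x_1,\ldots,x_k\in V.
\end{equation}
By the definition of $K_0$, both sides are zero when $\sum_j\alpha_jx_j=0$. Put $g_j(y)=\alpha_jf(y/\alpha_j)$. Taking $(x_1,x_2,x_3)=(y/\alpha_1,\,z/\alpha_2,\,-(y+z)/\alpha_3)$ and all other $x_j=0$ gives
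\[
g_1(y)+g_2(z)=-g_3(-y-z)\qquad\text{for all }y,z\in V.
\]
The right side depends only on $y+z$, so $g_1(y)+g_2(z)=g_1(y+z)$. Setting $y=0$ shows that $g_1=g_2$. Hence $g_1$ is additive, and so is $f$. Moreover, the identity $g_1(\alpha_1x)=g_2(\alpha_1x)$ says that the scalar $\lambda=\alpha_1/\alpha_2$ satisfies
\[
f(\lambda x)=\lambda f(x)\qquad\text{for all }x\in V.
\]
The scalars with this property include $1$ and are closed under sums and products, so they form a subfield of the finite field $\bF$. Since $\alpha$ was arbitrary and $\cP$ generates $\bF$, this subfield is $\bF$. The claim follows.

Finally, represent $N$ by a set $X$ of nonzero vectors in $V$, and fix $\alpha$ with $\cP(\alpha)>0$. For $x\in X$ let $w_x=\alpha_1u_x+(\alpha_2+\cdots+\alpha_k)u_0$. These are distinct elements of $K\setminus K_0$, since $\pi(w_x)=\alpha_1x$. By~\eqref{eq:image}, the image of $w_x$ modulo $Z$ is $\alpha_1f(x)$. As $\alpha_1f$ is linear and injective, the restriction of $M[K]/K_0$ to $\{w_x:x\in X\}$ is isomorphic to $N$. \qed

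\section{Proof of the key lemma: Lemma~\ref{lem:key}}

Call a subspace $W$ \emph{fine} if every $W$-class has fewer than $\delta n/8$ elements. Subspaces of a fine subspace are fine. We first note that
\begin{equation}\label{eq:fine}
\pr(\bfv\in W)\le\frac{\delta n/8}{n-k+1}\le\frac{\delta}{4}\qquad\text{for every fixed fine }W.
\end{equation}
Indeed, once $\alpha$ and $i_1,\ldots,i_{k-1}$ are exposed, the values of $i_k$ that put $\bfv$ in $W$ all belong to one $W$-class.

For $0\le m\le2n$, let $\cE_m$ be the event that $M[A_m]$ has a circuit, all its circuits have more than $\delta n$ elements, and $W_m$ is fine. Write $p_m=\pr(\cE_m)$, so that $p_0=0$.

Let $m\ge1$. The event $\cE_m$ does not depend on the order of the $m$ columns. When it occurs, more than $\delta n\ge\delta m/2$ of them lie in the span of the others. The columns are exchangeable, so
\[
\pr(\cE_m\text{ and }\bfv_m\in W_{m-1})\ge\frac{\delta}{2}\,p_m.
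\]
On the other hand, if $\cE_m$ occurs, then either $\tau=m$ or $\cE_{m-1}$ occurs. Since $\bfv_m$ is independent of $A_{m-1}$, inequality~\eqref{eq:fine} gives
\[
\pr(\cE_m\text{ and }\bfv_m\in W_{m-1})\le\pr(\tau=m)+\frac{\delta}{4}\,p_{m-1}.
\]
Summing over $1\le m\le2n$, we obtain $\frac{\delta}{2}\sum_mp_m\le1+\frac{\delta}{4}\sum_mp_m$. Thus the expected number of events $\cE_m$ that occur is at most $4/\delta$.

If $W_{\tau+\omega}$ is fine and the conclusion of Lemma~\ref{lem:sparse}(a) holds, then $\cE_m$ occurs for every $m$ from $\tau$ to $\tau+\omega$. By Markov's inequality, $W_{\tau+\omega}$ is therefore fine with probability at most $4/(\delta\omega)+o(1)=o(1)$. \qed

\end{document}
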